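\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
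\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjAb}{Conjecture Ab}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The abelian part for arbitrary monodromy]{The abelian part of a compatible system with arbitrary monodromy}
\author{Claude}
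\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{V_\ell\}_\ell$ be a semisimple rational strictly compatible system of a number field arising from geometry, and let $m$ be the exponent of the component group of its algebraic monodromy groups. We prove that the maximal abelian subrepresentations $V_\ell^{\ab}$ form a rational strictly compatible system as $\ell$ runs over the primes $\ell\equiv1\pmod{2m^2}$ outside a set of density zero. The monodromy groups may be disconnected and of any Lie type. More generally, the Artin part of every tensor construction on $V_\ell$ is independent of $\ell$ in such a set. The proof uses the recent zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\section{Introduction}

\subsection{Conjectures}
Let $K$ and $E$ be number fields and write $\Gal_K=\Gal(\overline K/K)$. Let $\{V_\lambda\}_\lambda$ be a family of continuous $n$-dimensional $E_\lambda$-representations of $\Gal_K$, indexed by the finite places of $E$. Following Serre \cite{Se98}, it is an \emph{$E$-rational strictly compatible system}, with exceptional set contained in a finite set $\Sigma$ of places of $K$, if there are polynomials $P_v\in E[t]$ for $v\notin\Sigma$ with the following property: whenever $v\notin\Sigma$ and $\lambda$ have different residue characteristics, $V_\lambda$ is unramified at $v$ and $\Frob_v$ has characteristic polynomial $P_v$. We use the same term when $\lambda$ runs over a specified subset of the places, and we say \emph{rational} when $E=\Q$.

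A system \emph{arises from geometry} if its members become, over $\Qb_\ell$, subquotients of sums of Tate twists of cohomology groups of smooth projective $K$-varieties. By \cite{De74}, such a system has the following property.

\begin{definition}
A system has \emph{polynomial height} if the roots of $P_v$ have absolute logarithmic height $O(\log q_v)$, where $q_v$ is the norm of $v$.
\end{definition}

For a semisimple Galois representation $V$, the \emph{abelian part} $V^{\ab}$ is the largest subrepresentation with abelian image, and the \emph{Artin part} $V^{\fin}$ is the largest one with finite image. Hui \cite{Hu} formulated the following conjecture.

\begin{conjAb}
If $\{V_\ell\}_\ell$ is a semisimple rational strictly compatible system arising from geometry, with exceptional set contained in $\Sigma$, then $\{V_\ell^{\ab}\}_\ell$ is a rational strictly compatible system with exceptional set contained in $\Sigma$.
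\end{conjAb}

Let $\bG_\ell$ be the Zariski closure of the Galois image, and let $\bG_\ell^{\der}$ be the derived group of $\bG_\ell^\circ$. Hui \cite[Thm.~1.5]{Hu} proved the conjecture under three conditions:
\begin{enumerate}[(i)]
\item $\bG_\ell$ is connected;
\item the conjugacy class of $\bG_\ell^{\der}(\C)$ in $\GL_n(\C)$ does not depend on $\ell$;
\item the normalizer in $\GL_n(\C)$ of a maximal torus of $\bG_\ell^{\der}(\C)$ preserves the roots.
\end{enumerate}
Since then, B\"ockle and Hui have proved the compatibility of a larger object, the weak abelian part, for connected monodromy \cite{BH24}. They have also proved the independence of $\ell$ of the maximal abelian and potentially abelian quotients of $\bG_\ell$ \cite{BH26}. These theorems control the characters that can occur in $V_\ell$, but not their multiplicities. Further cases of the independence of $\bG_\ell^\circ$ are proved in \cite{HL25,Le26} for special Lie types.

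Larsen and Pink \cite{LP92} obtained general results by discarding a set of primes of density zero. They showed that the Weyl group of $\bG_\ell^\circ$ then depends only on the Frobenius class of $\ell$ in some number field. The same holds for the root datum and the representation if $\bG_\ell^\circ$ acts absolutely irreducibly; see also \cite{AG19}. Over function fields much more is known through the Langlands correspondence \cite{Ch04}.

\subsection{Theorems}
For an $E$-rational system, we let $\bG_\ell$ be the algebraic monodromy group of the $\Q_\ell$-representation $U_\ell=\bigoplus_{\lambda\mid\ell}V_\lambda$. By a theorem of Serre (see \cite[Prop.~6.14]{LP92}), the quotient $\pi_0=\bG_\ell/\bG_\ell^\circ$ of $\Gal_K$ is independent of $\ell$. We call its exponent $m$ the \emph{exponent} of the system. Density means Dirichlet density unless stated otherwise.

Our main result removes all of (i), (ii) and (iii), at the cost of restricting the primes.

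\begin{thm}\label{thm1}
Let $\{V_\lambda\}_\lambda$ be a semisimple $E$-rational strictly compatible system of polynomial height, for example one arising from geometry. Let $m$ be its exponent and suppose its exceptional set is contained in $\Sigma$. There is a set $\cL$, consisting of all primes $\ell\equiv1\pmod{2m^2}$ outside a set of density zero, such that
$$\{V_\lambda^{\ab}\}_{\lambda\mid\ell,\ \ell\in\cL}$$
is an $E$-rational strictly compatible system with exceptional set contained in $\Sigma$.
\end{thm}

Thus $\cL$ has density one if the monodromy is connected. In general, the places above $\cL$ have density one as soon as the coefficient field contains $\mu_{2m^2}$. We deduce Theorem \ref{thm1} from the following statement.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, there is a set $\cL$ of the same kind with the following property. For every algebraic representation $r$ of $\GL_n$, the character of $\Gal_K$ on $r(V_\lambda)^{\fin}$ takes values in $E$ and is the same for all $\lambda$ above $\cL$. In particular, $\dim r(V_\lambda)^{\Gal_K}$ is the same for all such $\lambda$.
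\end{thm}

These theorems cannot be reduced to statements about identity components.

\begin{example}
Let $\bG=\mathrm{SO}_3\times\{\pm1\}$, with standard representation $\mathrm{St}$ and sign character $\eta$. The faithful representations $\mathrm{St}\oplus\eta$ and $(\mathrm{St}\otimes\eta)\oplus1$ agree on $\bG^\circ$ and satisfy (iii). On the other component they have the same set of spectra, namely all $\{u,u^{-1},1,-1\}$. Yet their abelian parts are $\eta$ and $1$.
\end{example}

Theorems \ref{thm1} and \ref{thm2} depend on a recent analytic result: there is a half-plane $\mathrm{Re}(s)>1-\varepsilon$ in which no Dedekind zeta function vanishes. This is proved in the preprints of Cureton--Thorner \cite{CT26} and Liu \cite{Li26}, which extend \cite{OA26}. We use it only through the effective Chebotarev theorem stated as Theorem \ref{cheb}, which also follows from GRH.

We do not prove Conjecture Ab for every prime. Our argument averages over $\ell$, and Remark \ref{why} explains why it needs a congruence condition. For all primes we have the following complement, which uses no analytic input.

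\begin{thm}\label{thm3}
Conjecture Ab holds for $\{V_\ell\}_\ell$ if the groups $\bG_\ell$ are connected and the groups $\bG_\ell^{\der}(\C)$ are almost simple and isomorphic to one another as algebraic groups.
\end{thm}

In \cite[Thm.~1.6]{Hu}, the groups are required to be conjugate in $\GL_n(\C)$, and the types $A_7,A_8,B_4,D_8$ are excluded.

\subsection{Applications}
The first application is a counterpart of \cite[Thm.~1.7]{Hu}, which assumes connected monodromy of a restricted type A.

\begin{cor}\label{hom}
Let $\{V_\lambda\}_\lambda$ and $\{V'_\lambda\}_\lambda$ be as in Theorem \ref{thm1}, and let $m$ be the exponent of their direct sum. As $\lambda$ runs over the places above the primes $\ell\equiv1\pmod{2m^2}$ outside a set of density zero, $\dim\Hom_{\Gal_K}(V'_\lambda,V_\lambda)$ is constant, and $V_\lambda$ is absolutely irreducible either always or never.
\end{cor}

\begin{cor}\label{tate}
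Let $X/K$ be smooth and projective, and assume that $V_\ell=H^{2i}(X_{\overline K},\Q_\ell(i))$ is semisimple for all $\ell$. The Galois module of Tate classes in $V_\ell$ has a rational character independent of $\ell\in\cL$, with $\cL$ as in Theorem \ref{thm2}. The primes $\ell$ for which the Tate conjecture holds for $X_{\overline K}$ in codimension $i$ have density $0$ or $1$.
\end{cor}

\subsection{Idea and structure of the paper}
Fix a component $\sigma\in\pi_0$. The square roots of the Frobenius eigenvalues at a place $v$ in this component form a point of a fixed coset $Z$ of a torus. The Galois action on this point gives a homomorphism $\varphi_v$ to a finite group $\Gamma$ of symmetries of $Z$ (\S2.2). Each $\bG_\ell$ gives a subgroup of $\Gamma$, which is a finite quotient of an affine Weyl group. Among the functions on $Z$ that are anti-invariant under this subgroup, the twisted Weyl denominator has the smallest Laplace eigenvalue, and it determines the trace of $\sigma$ on all Artin parts (\S2.3).

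This lets us choose a representation $R$ of $\Gamma$ for which the mean of $\tr(\varphi_v(\Frob_\ell)\mid R)$ over $v$ detects whether these traces take prescribed values at $\ell$. The mean involves a quadratic character (\S2.4), which class field theory removes. On the other hand, the correlation over $\ell$ of two places $v,v'$ is an inner product of characters, hence an integer. Comparing its first two moments gives a zero-one law (\S2.5). The results of \S1 are deduced in \S2.6, except for Theorem \ref{thm3}, which is proved in the appendix.

The comparison of Galois groups of Frobenius polynomials with Weyl groups goes back to Serre and to \cite{LP92}. The count in \S2.4 is a twisted form of a standard one, used for example in \cite{JKZ13}. The use of Laplace eigenspaces as representations of a finite covering group is borrowed from Sunada's method \cite{Su85}.

\section{The Artin part and the abelian part of a compatible system}

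\subsection{Maximality and equidistribution}
Let $\Pi_\ell\subset\bG_\ell(\Q_\ell)$ be the Galois image, and let $\tG_\ell$ be the simply connected cover of $\bG_\ell^{\der}$.

\begin{thm}[Larsen {\cite[Thm.~3.17]{La95}}]\label{larsen}
Let $\{U_\ell\}_\ell$ be a semisimple rational strictly compatible system. For $\ell$ in a set of density one, the inverse image in $\tG_\ell(\Q_\ell)$ of the image of $\Pi_\ell\cap\bG_\ell^\circ$ in $\bG_\ell^\circ/\mathrm{Rad}(\bG_\ell^\circ)$ is a hyperspecial maximal compact subgroup.
\end{thm}

By \cite[Thm.~1.1]{CT26} (see also \cite{Li26}), no Dedekind zeta function vanishes for $\mathrm{Re}(s)>31/32$. Together with \cite[Thm.~1.1]{FSW26}, which extends the GRH estimate of \cite{LO77} to zero-free half-planes, this gives the following bound.

\begin{thm}\label{cheb}
There is an absolute constant $\varepsilon>0$ with the following property. Let $L/L_0$ be a Galois extension of number fields with group $Q$, and let $C$ be a conjugacy class of $Q$. For $t\geq2$, the number of unramified primes of $L_0$ of norm at most $t$ with Frobenius class $C$ is
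$$\frac{|C|}{|Q|}\mathrm{Li}(t)+O\big(t^{1-\varepsilon}(\log|\mathrm{disc}\,L|+[L:\Q])\big),$$
with an absolute implied constant.
\end{thm}

For fixed $L_0$, we have by \cite[\S1]{Se81}
\begin{equation}\label{disc}
\log|\mathrm{disc}\,L|\ll|Q|\Big(1+\log|Q|+\sum_p\log p\Big),
\end{equation}
where $p$ runs over the rational primes below the places ramified in $L/L_0$. We also recall that a set of primes of a number field has density $\alpha$ if and only if the reciprocals of the norms up to $y$ of its elements sum to $(\alpha+o(1))\log\log y$. Upper densities are taken in this sense.

\subsection{The Frobenius coset}
Fix a system as in Theorem \ref{thm1} and an element $\sigma\in\pi_0$. Let $\bG_\ell^\sigma$ be the corresponding component, and put $F=\Q(\mu_{2m^2})\subset\Qb\subset\C$. Until the end of \S2.5 we replace $K$ by the fixed field of $\sigma$, keeping $m$ and $F$. This changes neither $\bG_\ell^\circ$ nor $\bG_\ell^\sigma$, and makes $\pi_0$ cyclic. Implied constants may depend on the system, but not on $\ell$ or $v$.

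The letter $\iota$ denotes an embedding $\Qb\to\Qb_\ell$. We use it to extend scalars, often without mention. It gives a decomposition
$$U_\ell\otimes\Qb_\ell=\bigoplus_{\tau:E\to\Qb}V_{\iota\tau}$$
into $n$-dimensional \emph{blocks}, where $E$ acts on $V_{\iota\tau}$ through $\iota\tau$.

Put $I=\Hom(E,\Qb)\times\{1,\dots,n\}$ and $\bD=\mathbb G_m^I$. Let $\fS^\circ$ be the group of transformations of $\bD$ generated by sign changes of coordinates and permutations within blocks. Let $\fS$ be the finite group generated by $\fS^\circ$ and the permutations of the blocks induced by $\Gal_F$. A \emph{half-spectrum} of a block diagonal matrix is a point $z\in\bD$ such that $z_{\tau,1}^2,\dots,z_{\tau,n}^2$ are the eigenvalues of the block $\tau$, for each $\tau$. The half-spectra of a matrix form one $\fS^\circ$-orbit. A half-spectrum of a place $v\notin\Sigma$ is a point of $\bD(\Qb)$ defined in the same way from the roots of the polynomials $\tau P_v$.

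Let $(\bB,\bT)$ be a Borel pair of $\bG_\ell^\circ$ over $\Qb_\ell$, let $c\in\bG_\ell^\sigma$ normalize it, and put $\theta(x)=c^{-1}xc$. As $c^m\in\bT$, the element $c$ is semisimple and $\theta^m=1$ on $\bT$. For $\bT_1=(\bT^\theta)^\circ$ we have
\begin{equation}\label{cm}
\bT=\bT_1\cdot(\theta-1)\bT,\qquad c^{m^2}=\prod_{i=0}^{m-1}\theta^i(c^m)\in\bT_1.
\end{equation}
Diagonalizing the commutative group $\langle c\rangle\bT_1$ in each block gives an injective homomorphism $e:\langle c\rangle\bT_1\to\bD$. Choose $z_1\in\bD$ with $z_1^2=e(c)$.

\begin{lem}\label{coset}
There is a coset $Z$ of a subtorus $\bA\subset\bD$, defined over $F$ by equations $z^\chi=\zeta$ with $\chi\in\Z^I$ and $\zeta\in\mu_{2m^2}$, with the following properties.
\begin{enumerate}[(a)]
\item For all $\iota,\bB,\bT,c$, one can choose $e$ and $z_1$ so that $Z=z_1e(\bT_1)$. The half-spectra of the elements of $\bG_\ell^\sigma$ are the points of $\fS^\circ Z$.
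\item Every $v\notin\Sigma$ with Frobenius $\sigma$ has a half-spectrum $z_v\in Z(\Qb)$. The places for which $z_v$ lies in a given proper closed subset of $Z$ have natural density zero.
\end{enumerate}
\end{lem}

\begin{proof}
Fix all the choices and put $Z'=z_1e(\bT_1)$. By \eqref{cm} and the divisibility of tori, $Z'$ contains a point of order dividing $2m^2$. The semisimple part of an element of $\bG_\ell^\sigma$ lies in $\bG_\ell^\sigma$ and normalizes a Borel pair \cite[Thm.~7.5]{St68}. It is therefore $\bG_\ell^\circ$-conjugate into $c\bT$, and then into $c\bT_1$ by \eqref{cm}. So $\fS^\circ Z'$ is the set of half-spectra of elements of $\bG_\ell^\sigma$.

A proper closed subvariety of $\bG_\ell^\sigma$ meets $\Pi_\ell$ in a closed set of Haar measure zero. If the subvariety is stable under conjugation, Chebotarev's theorem shows that it contains $\Frob_v$ only for a set of $v$ of natural density zero. Hence $\fS^\circ Z'$ is the Zariski closure of the half-spectra of the places with Frobenius $\sigma$, after removing any finite set of places that includes those above $\ell$. It is therefore independent of $\iota$. Using two values of $\ell$, we see that it contains the half-spectra of all places $v\notin\Sigma$ with Frobenius $\sigma$.

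Take for $Z$ one of its irreducible components. These are permuted transitively by $\fS^\circ$, so we obtain $Z'=Z$ by reordering the eigenbases and changing signs in $z_1$.
\end{proof}

We always choose $e$ and $z_1$ as in (a). Let $\Gamma$ be the image in $\mathrm{Aut}(Z)$ of the stabilizer of $Z$ in $\fS$.

For each $\gamma\in\fS$ that does not stabilize $Z$, choose a binomial $z^\chi-\zeta$ that vanishes on $\gamma^{-1}Z$ but not identically on $Z$. For each $\gamma$ that stabilizes $Z$ and acts nontrivially on it, choose a function $(\gamma z)_i/z_i-1$ that does not vanish identically on $Z$. Let $\Delta$ be the product of these functions and of their translates under the stabilizer. It is nonzero and $\Gamma$-invariant on $Z$. The following holds both in characteristic zero and after reduction modulo a large prime:
\begin{equation}\label{gen}
\parbox{0.82\textwidth}{if $z\in Z$, $\Delta(z)\neq0$, $\gamma\in\fS$ and $\gamma z\in Z$, then $\gamma$ stabilizes $Z$, and its image in $\Gamma$ is determined by the point $\gamma z$.}
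\end{equation}

Call a place $v$ as in Lemma \ref{coset}(b) \emph{generic} if $\Delta(z_v)\neq0$. For $g\in\Gal_F$, the point $g(z_v)$ lies in $Z\cap\fS z_v$. Since the Galois action commutes with $\fS$, a generic place defines a homomorphism
$$\varphi_v:\Gal_F\to\Gamma,\qquad g(z_v)=\varphi_v(g)^{-1}z_v.$$
If $v\nmid\ell$, the coordinates of $\iota(z_v)$ are units. If moreover $\iota\Delta(z_v)$ is a unit and $\ell$ is large, then \eqref{gen} shows that $\varphi_v$ is unramified at $\iota$. The number $\Delta(z_v)$ has bounded degree and height $O(\log q_v)$. Therefore
\begin{equation}\label{few}
\sum\log\ell=O(\log q_v),
\end{equation}
where the sum is over the primes $\ell$ such that $v\mid\ell$ or $\Delta(z_v)$ is not a unit at some place above $\ell$.

\subsection{The twisted Weyl denominator}
Let $\X$ be the character group of $\bA$. Restrict the standard inner product on $\Z^I$ to the cocharacters of $\bA$. By duality this gives a norm on $\X\otimes\R$, which the linear parts of the elements of $\Gamma$ preserve. The ring $\Qb[Z]$ is a direct sum of lines spanned by monomials, one for each weight $\xi\in\X$. Let $H_\kappa$ be the sum of the lines with $|\xi|^2=\kappa$. It is a finite-dimensional representation of $\Gamma$ under the action
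$$(\gamma h)(z)=\det(\gamma\mid\X)\,h(\gamma^{-1}z).$$

The ring $\cA=\Qb[\bD]^{\fS^\circ}$ has as a basis the functions $f_r(z)=\tr r(z^2)$, where $r$ runs over the irreducible algebraic representations of $\prod_\tau\GL_n$. Write $\mathrm{pr}_\kappa$ for the projection of $\Qb[Z]$ onto $H_\kappa$. For a linear form $\mu$ on $\cA$, put
$$H_{\kappa,\mu}=\{h\in H_\kappa:\ \mathrm{pr}_\kappa(fh)=\mu(f)h\ \text{ for all }f\in\cA\}.$$
These are joint eigenspaces, so their sum is direct, and for each $\kappa$ only finitely many are nonzero. The group $\Gal_F$ acts on the linear forms by permuting the blocks. For any orbit $\fo$, the space
$$R_{\kappa,\fo}=\bigoplus_{\mu\in\fo}H_{\kappa,\mu}$$
is stable under $\Gamma$.

Each $\iota$ defines a linear form $\mu_\iota$ by
$$\mu_\iota(f_r)=\iota^{-1}\tr\big(\sigma\mid r^{\bG_\ell^\circ}\big)\in\Z[\mu_m].$$
We aim to show that $\mu_\iota$ is almost always the same. Let $2\rho$ be the sum of the positive roots of $(\bB,\bT)$. We restrict it to $\bT_1\cong\bA$ and put $\kappa_\ell=|2\rho|^2$. The norm comes from the trace form of $U_\ell$, so $\kappa_\ell$ does not depend on the choices made.

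We now construct a subgroup of $\Gamma$ from $\bG_\ell$. Write $\tG=\tG_\ell$, let $\tT$ be the inverse image of $\bT$ in $\tG$, and let $W$ be the Weyl group. We use the same letters for elements of $\tG$ and their images in $\bG_\ell$. The automorphism $\theta$ lifts to $\tG$ and permutes the simple coroots, which form a basis of the cocharacters of $\tT$. Hence $\bS=\tT^\theta$ is a torus. It contains the image of the regular cocharacter $2\rho^\vee$, so $W^\theta$ acts faithfully on it. Put
$$\bN=\{x\in N_{\tG}(\tT):\ \theta(x)x^{-1}\in\bS\}.$$
The image of $\bN$ in $W$ is $W^\theta$, because $\tT=\bS\cdot(\theta-1)\tT$. Let $\cW$ be the set of transformations
$$\omega(s)=b\cdot w(s)$$
of $\bS$, where $w$ is the class of some $x\in\bN$, and $b\in\bS$ satisfies $b^2=\theta(x)x^{-1}$. Then $\omega$ determines the coset $x\bS$, which we denote by $x_\omega\bS$, and
\begin{equation}\label{conj}
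\theta(x_\omega)\,s^2\,x_\omega^{-1}=\omega(s)^2,\qquad\text{so}\qquad x_\omega(cs^2)x_\omega^{-1}=c\,\omega(s)^2.
\end{equation}
Thus $\cW$ is a finite group. It is an extension of $\bN/\bS$ by $\bS[2]$. It is also an extension of $W^\theta$ by a group of translations, namely the kernel of the isogeny
\begin{equation}\label{isog}
\bS\to\tT/(\theta-1)\tT,\qquad s\mapsto s^2.
\end{equation}

Let $\bC$ be the identity component of the group of $\theta$-fixed points in the centre of $\bG_\ell^\circ$. Then $\bS\times\bC\to\bT_1$ is an isogeny, and
$$j:\bS\times\bC\to Z,\qquad j(s,u)=z_1e(su)$$
is surjective. The point $j(s,u)$ is a half-spectrum of $cs^2u^2$. By \eqref{conj}, $j(\omega s,u)$ lies in $\fS^\circ j(s,u)$. Since $\bS\times\bC$ is irreducible, there is a unique $\gamma_\omega\in\Gamma$ with
\begin{equation}\label{gamma}
j(\omega s,u)=\gamma_\omega\,j(s,u)\quad\text{for all }s,u.
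\end{equation}
Through $\omega\mapsto\gamma_\omega$, the group $\cW$ acts on every representation of $\Gamma$.

\begin{prop}\label{ground}
Extend scalars by $\iota$.
\begin{enumerate}[(a)]
\item $H_\kappa^{\cW}=0$ for $\kappa<\kappa_\ell$. The space $H_{\kappa_\ell}^{\cW}$ is a line, spanned by a function $\delta$ with a nonzero component of weight $2\rho$.
\item The function $\delta$ lies in $H_{\kappa_\ell,\mu_\iota}$.
\item The pairs $(\kappa_\ell,\mu_\iota)$ take finitely many values as $\ell$ and $\iota$ vary.
\end{enumerate}
\end{prop}

\begin{proof}
Some element of $c\tT$ preserves a pinning of $\tG$. After conjugating it by $\tT$, we may write it as $ct^2$ with $t\in\bS$. Replacing $c$ by $ct^2$ and $z_1$ by $z_1e(t)$ conjugates $\cW$ by a translation and does not change its image in $\Gamma$. So we may assume that $\theta$ preserves a pinning. The Tits representatives of the elements of $W^\theta$ are then fixed by $\theta$, and $\cW$ contains $W^\theta$ with its linear action on $\bS$.

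Let $P$ be the character group of $\tT$. The group $W^\theta$ is a reflection group on $P^\theta\otimes\R$, with the dominant cone as a chamber \cite[1.32]{St68}. Write $\det$ for its sign character. Its anti-invariants in the group algebra of $P^\theta$ have the basis
$$a_\nu=\sum_{w\in W^\theta}\det(w)\,[w(\nu+\rho)],\qquad\nu\in P^\theta\text{ dominant},$$
which we regard as functions on $\bS$.

(a) Let $h\in H_\kappa^{\cW}$. In the variable $s$, the function $h\circ j$ factors through \eqref{isog}, whose target has character group $P^\theta$. It is also anti-invariant under $W^\theta$. So it is a linear combination of functions $a_\nu(s^2)\psi(u)$, with $\psi$ a character of $\bC$. The norm is $W^\theta$-invariant, so the directions of $\bS$ and $\bC$ are orthogonal and $\langle\nu,\rho\rangle\geq0$. All weights of $a_\nu(s^2)\psi(u)$ therefore have squared length
\begin{equation}\label{energy}
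4|\nu+\rho|^2+|\psi|^2\geq\kappa_\ell,
\end{equation}
with equality only for $\nu=0$ and $\psi=1$. Each $2w\rho$ lies in the root lattice, so it is a character of $\bT_1$ trivial on $\bC$. Hence $a_0(s^2)=\delta(j(s,u))$ for a function $\delta$ on $Z$. This proves (a).

(b) We use Jantzen's twisted character formula \cite[Satz~9]{Ja73}. Take the irreducible representation of $\tG$ with highest weight $\nu\in P^\theta$, and let the pinned automorphism act on it fixing the highest weight vector. The formula says that the product of this operator with $s\in\bS$ has trace $a_\nu(s)/a_0(s)$.

Decompose $r$ into isotypic components under $\tG$. Those not stable under $c$ contribute nothing to the trace of $cs^2u^2$. Hence
$$(f_r\delta)(j(s,u))=\sum_\nu a_\nu(s^2)\,p_\nu(u),$$
where the $p_\nu$ are regular functions on $\bC$ and $p_0(u)=\tr(cu^2\mid r^{\tG})$. By \eqref{energy}, $\mathrm{pr}_{\kappa_\ell}(f_r\delta)$ is $\delta$ times the constant term of $p_0$. This constant term is $\tr(c\mid r^{\tG\times\bC})$.

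The element $c$ permutes the weight spaces of the torus $\bG_\ell^\circ/\bG_\ell^{\der}$ in $r^{\tG\times\bC}$. A $\theta$-fixed character of this torus that is trivial on $\bC$ is trivial. So the last trace equals $\tr(\sigma\mid r^{\bG_\ell^\circ})$.

(c) Every weight of $U_\ell$ has norm at most $1$, and every root is a difference of two weights. So the $\kappa_\ell$ are squared lengths of bounded vectors in $\X$. For each value of $\kappa_\ell$, part (b) leaves finitely many possibilities for $\mu_\iota$.
\end{proof}

\subsection{Reduction modulo $\ell$}
Call $\ell$ \emph{good} if it is sufficiently large, is congruent to $1$ modulo $2m^2$, and satisfies the conclusion of Theorem \ref{larsen}. Fix a good $\ell$ and an embedding $\iota$, so that $\iota(F)\subset\Q_\ell$. Let $k=\overline\F_\ell$, and let $\Fr$ denote both the Frobenius of $k$ and a fixed lift of it to $\Qb_\ell$.

Let $\cG$ be the semisimple $\Z_\ell$-model of $\tG$ given by Theorem \ref{larsen}, and let $\Pi_\ell^+$ be the image of $\cG(\Z_\ell)$ in $\bG_\ell(\Q_\ell)$. Every element of $\Pi_\ell^+$ lies in $\Pi_\ell$ up to a central element of $\bG_\ell^\circ$, and $\cG(\Z_\ell)$ is topologically perfect. Hence $\Pi_\ell^+\subset\Pi_\ell$. The group $\Pi_\ell$ normalizes $\cG(\Z_\ell)$, so it acts on $\cG$.

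Let $O$ be the ring of integers of the maximal unramified extension of $\Q_\ell$. The group $\Pi_\ell\cdot\cG(O)$ is bounded and Galois stable. It therefore preserves $\Lambda_\ell\otimes O$ for some lattice $\Lambda_\ell\subset U_\ell$ stable under $O_E$. The representation of $\tG$ extends to $\cG\to\GL(\Lambda_\ell)$ by \cite[1.7]{BT84}. A bar will denote reduction.

Fix a Borel pair of $\cG$ over $\Z_\ell$. Let $(\bB,\bT)$ be the corresponding pair of $\bG_\ell^\circ$, and let $\mathfrak n$ be the nilradical of $\Lie\bB$. All Borel pairs of $\cG$ are conjugate under $\cG(\Z_\ell)$. So each coset of $\Pi_\ell^+$ in $\Pi_\ell$ contains an element $c$ normalizing our pair, unique up to $\tT(\Z_\ell)$. On $\tT(\Z_\ell)$, the determinant on $\mathfrak n$ is the square of the rational character $\rho$. The Legendre symbol
$$\eta_\ell(c\,\Pi_\ell^+)=\left(\frac{\det(c\mid\mathfrak n)}{\ell}\right)$$
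is thus a well-defined continuous character $\Pi_\ell\to\{\pm1\}$. As a character of $\Gal_K$, it is unramified at the finite places outside $\Sigma$ not dividing $\ell$. These representatives also show that $(\Pi_\ell\cap\bG_\ell^\circ)/\Pi_\ell^+$ is abelian, so $\Pi_\ell/\Pi_\ell^+$ is solvable.

Call $g\in\Pi_\ell\cap\bG_\ell^\sigma$ \emph{regular} if it has a half-spectrum $z\in Z$ with $\Delta(\bar z)\neq0$. By \eqref{gen}, there is then a unique $\gamma\in\Gamma$ with $\Fr(\bar z)=\gamma^{-1}\bar z$. Denote its conjugacy class by $[g]$. Regularity and $[g]$ depend only on the characteristic polynomials of the blocks of $\bar g$. If $v\nmid\ell$ is generic and $\iota\Delta(z_v)$ is a unit, then $\Frob_v$ is regular and
\begin{equation}\label{recip}
[\Frob_v]=\text{the class of }\varphi_v(\Frob_\iota).
\end{equation}
Finally, let $\epsilon_\ell=\pm1$ be the determinant of $\Fr$ on the character group of $\bT_1$. The torus $\bT_1$ is the same for all $c\in\bG_\ell^\sigma$ normalizing our pair.

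\begin{prop}\label{local}
Fix $R=R_{\kappa,\fo}$ and suppose that $\kappa\leq\kappa_\ell$. Suppose that the coset $c\,\Pi_\ell^+\subset\bG_\ell^\sigma$ contains a regular element. Then its regular elements have relative measure $1-O(1/\ell)$, and the mean of $\tr([g]\mid R)$ over them is
$$\begin{cases}\epsilon_\ell\,\eta_\ell(c)+O(1/\ell)&\text{if }\kappa_\ell=\kappa\text{ and }\mu_\iota\in\fo,\\ O(1/\ell)&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
Take $c$ to normalize our Borel pair, and use the notation of \S2.3. The tori $\bS$ and $\bC$ are defined over $\Q_\ell$.

\emph{Step 1: the action of Frobenius.} The conjugate morphism ${}^{\Fr}j=\Fr\circ j\circ\Fr^{-1}$ has image $Z$, and ${}^{\Fr}j(s,u)\in\fS\,j(s,u)$ for all $(s,u)$. Hence ${}^{\Fr}j=\phi^{-1}\circ j$ for a unique $\phi\in\Gamma$. Since $\Fr$ normalizes $\cW$, the element $\phi$ normalizes the image of $\cW$, and so it preserves the line spanned by $\delta$. Its determinant on $\X$ is $\epsilon_\ell$.

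Choose a monomial $h(z)=z^\chi$ of weight $2\rho$. The character $2\rho$ is defined over $\Q_\ell$, so
$$h\circ\phi^{-1}=\frac{\Fr(z_1^\chi)}{z_1^\chi}\,h\quad\text{on }Z.$$
The characters $e(\cdot)^\chi$ and $\det(\cdot\mid\mathfrak n)$ of $\langle c\rangle\bT_1$ agree on $\bT_1$. By \eqref{cm}, we get $(z_1^\chi)^2=\zeta\det(c\mid\mathfrak n)$ with $\zeta^{m^2}=1$. As $\ell\equiv1\pmod{2m^2}$, the number $\zeta$ is a square in $\Q_\ell$. The ratio above is therefore $\eta_\ell(c)$, and
$$\phi\,\delta=\epsilon_\ell\,\eta_\ell(c)\,\delta.$$
By Proposition \ref{ground}, $R^{\cW}$ is the line spanned by $\delta$ in the first case of the statement, and is zero in the second. It remains to show that almost all elements are regular and that the mean is $\tr(\phi\mid R^{\cW})+O(1/\ell)$.

\emph{Step 2: a covering in characteristic $\ell$.} The isogeny \eqref{isog} has degree prime to $\ell$, and every element of $W^\theta$ has a representative in $\bN(\overline\Z_\ell)$. So reduction identifies $\cW$ with the group defined in the same way from $\cG_k$. The coordinates of $z_1$ are units, so $j(\cdot,1)$ reduces to a map $\bar j:\bS(k)\to Z(k)$. It satisfies
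$$\bar j\circ\omega=\gamma_\omega\circ\bar j,\qquad\Fr\circ\bar j=\phi^{-1}\circ\bar j\circ\Fr.$$

Let $S^*$ be the set of $s\in\bS(k)$ such that $\Delta(\bar j(s))\neq0$ and $cs^2$ does not have the eigenvalue $1$ on $\Lie\cG_k/\Lie\tT_k$. It is stable under $\cW$ and $\Fr$. It is defined by the nonvanishing of a bounded number of binomials in $s$. We check that none of them vanishes identically.

For the second condition there is one binomial for each $\theta$-orbit of roots. Its character is twice the sum of the orbit, which is nontrivial on $2\rho^\vee$. For the first condition, take a regular element of $c\,\Pi_\ell^+$. As in Lemma \ref{coset}, its semisimple part is conjugate under $\tG$ to some $cs^2$ with $s\in\bS(\Qb_\ell)$. Its eigenvalues are units, so $s$ is integral. Now \eqref{gen} and the invariance of $\Delta$ give $\Delta(\bar j(\bar s))\neq0$.

Consider the map
$$q:(\cG/\bS)(k)\times S^*\to\cG(k),\qquad q(x\bS,s)=\theta(x)s^2x^{-1}.$$
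The group $\cW$ acts freely on the source by $\omega(x\bS,s)=(xx_\omega^{-1}\bS,\omega s)$. We claim that the nonempty fibres of $q$ are the orbits. By \eqref{conj}, $q$ is constant on orbits. Conversely, suppose that $\theta(x)s^2x^{-1}=s'^2$ with $s,s'\in S^*$. Then $x$ conjugates $cs^2$ to $cs'^2$. Both have fixed space $\Lie\bS$ in $\Lie\cG_k$. Since $\ell$ is large, the connected centralizer of $\Lie\bS$ is $\tT$, so $x$ normalizes $\tT$. Its class $w$ satisfies $\theta(x)x^{-1}=s'^2w(s)^{-2}\in\tT$. Hence $w\in W^\theta$, and then $x\in\bN$. Since $\cW$ contains $\bS[2]$, the claim follows.

\emph{Step 3: counting.} For $\omega\in\cW$ with linear part $w$, put $S_w=\{s\in\bS(k):\Fr(s)=w(s)\}$. By Lang's theorem, the equation $\Fr(x)\bS=xx_\omega^{-1}\bS$ has $|\cG(\F_\ell)|/|S_w|$ solutions $x\bS$, and the solutions of $\Fr(s)=\omega s$ form a coset of $S_w$.

A proportion $O(1/\ell)$ of this coset lies outside $S^*$. Indeed, the character group of $S_w$ is $X^*(\bS)/(\ell a-1)X^*(\bS)$ for an automorphism $a$ of finite order. So a fixed nonzero character of $\bS$ has order $\gg\ell$ on $S_w$, and takes any given value on a proportion $O(1/\ell)$ of the coset. This is uniform in $\ell$, because there are finitely many possibilities for the root datum of $\tG$, the actions of $\theta$ and $\Fr$ on it, and the weights of $U_\ell$.

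Thus the set $Y_\omega$ of points of the source of $q$ on which $\Fr$ acts as $\omega$ has $|\cG(\F_\ell)|(1+O(1/\ell))$ elements. The $Y_\omega$ are disjoint, and $q$ maps their union $|\cW|$-to-one into $\cG(\F_\ell)$. Its image therefore has proportion $1-O(1/\ell)$. If $(x\bS,s)\in Y_\omega$ has image $g$, then $\bar j(s)$ is a half-spectrum of $\bar cg$, and
$$\Fr(\bar j(s))=\phi^{-1}\gamma_\omega\,\bar j(s).$$
So the lifts of $\bar cg$ are regular, and their class is that of $\gamma_\omega^{-1}\phi$. Up to $O(1/\ell)$, the required mean is
\[\frac1{|\cW|}\sum_{\omega\in\cW}\tr(\gamma_\omega^{-1}\phi\mid R)=\tr(\phi\mid R^{\cW}).\qedhere\]
\end{proof}

\subsection{A zero-one law}

\begin{thm}\label{zeroone}
There is a linear form $\mu$ on $\cA$ such that, for all primes $\ell\equiv1\pmod{2m^2}$ outside a set of density zero, $\mu_\iota=\mu$ for every $\iota:\Qb\to\Qb_\ell$.
\end{thm}

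\begin{proof}
The primes $\fl$ of $F$ above good primes $\ell$ have density one. As $\iota$ runs over the embeddings inducing $\fl$, the forms $\mu_\iota$ run over one $\Gal_F$-orbit $\fo_\fl$. By Proposition \ref{ground}(c), the pair $(\kappa_\ell,\fo_\fl)$ takes finitely many values. Among the values taken on a set of positive upper density, choose one, say $(\kappa,\fo)$, with $\kappa$ minimal. Let $\mathcal M$ be the set of $\fl$ at which it is taken, and put $R=R_{\kappa,\fo}$.

We shall prove that $\mathcal M$ has density one. This suffices, for the following reason. Transport of structure gives $\mu_{\Fr\circ\iota}=\mu_\iota$, so $\Frob_\fl$ has a fixed point in $\fo$ for every $\fl\in\mathcal M$. By Chebotarev's theorem, every element of $\Gal_F$ then has a fixed point in $\fo$. By Jordan's theorem on transitive permutation groups, $\fo$ is a single point.

From now on, $\fl$ lies above a good prime $\ell$ with $\kappa_\ell\geq\kappa$. By the choice of $\kappa$, such primes still have density one. Fix an embedding $\iota$ for each of them.

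\emph{Step 1: an auxiliary Kummer extension.} Choose a modulus $\fm$ of $K$ such that every $\pi\equiv1\pmod\fm$ is a square at the real places, at the places in $\Sigma$, and at the places above $2$. Choose an integral ideal $\fa$ prime to $\fm$ such that the following open set $\Omega\subset\Gal_K$ is nonempty: it consists of the elements that map to $\sigma$ in $\pi_0$ and to the class of $\fa$ in the ray class group modulo $\fm$. Give $\Omega$ the normalized Haar measure. We may assume that good primes are unramified in $K$ and prime to $\fm\fa$.

Let $y$ be large, and let $B$ be a constant to be fixed in Step 3. Consider the pairs $x=(v,\pi)$ in which
\begin{itemize}
\item $v\nmid\fm\fa$ is generic, $\Frob_v\in\Omega$ and $q_v\leq y^B$;
\item $\pi\equiv1\pmod\fm$ generates $v\fa^{-1}$, and is taken modulo squares of units that are congruent to $1$ modulo $\fm$.
\end{itemize}
Each $v$ occurs in the same finite number of pairs. Write $\Av_x$ for the mean over the pairs. Write $\Av_\fl$ for the mean, with weights proportional to $1/\ell$, over our primes $\fl$ with
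$$y_0<\ell\leq y,\qquad y_0=\exp\big((\log\log y)^2\big).$$
The sum of $1/\ell$ over these $\fl$ is $(1+o(1))\log\log y$. All terms $o(1)$ are for $y\to\infty$.

For $g\in\Omega$, put $t_\fl(g)=\tr([g]\mid R)$ if the image of $g$ in $\Pi_\ell$ is regular, and $t_\fl(g)=0$ otherwise. Define a matrix with bounded entries by
$$M(x,\fl)=t_\fl(\Frob_v)\cdot\#\{a\in O_K/\ell:\ a^2=\pi\}$$
if $v\nmid\ell$, and by $M(x,\fl)=0$ if $v\mid\ell$.

\emph{Step 2: the rows.} Let $\psi_x$ be the character of $\Gal_F$ on the tensor product of $R\circ\varphi_v$ with the permutation representation on the square roots of $\pi$ in $K\otimes_\Q\Qb$. By \eqref{few} and \eqref{recip}, we have $M(x,\fl)=\psi_x(\Frob_\fl)$ for all but $O(\log y)$ primes $\fl$. These have total weight $o(1)$, because $\ell>y_0$.

By \eqref{disc} and \eqref{few}, $\psi_x\overline\psi_{x'}$ factors through an extension of $F$ of bounded degree whose discriminant has logarithm $O(\log y)$. Since $y_0$ exceeds every fixed power of $\log y$, Theorem \ref{cheb} and partial summation give
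\begin{equation}\label{rows}
\Av_\fl\,M(x,\fl)\overline{M(x',\fl)}=N(x,x')+o(1),\qquad N(x,x'):=\langle\psi_x,\psi_{x'}\rangle\in\Z,
\end{equation}
uniformly in $x$ and $x'$. The integers $N(x,x')$ are bounded.

\emph{Step 3: the columns.} Put $b_\fl=\epsilon_\ell\,\eta_\ell(\fa)=\pm1$ for $\fl\in\mathcal M$, and $b_\fl=0$ otherwise. Let $\beta_\fl$ be the measure of the set of $g\in\Omega$ whose image in $\Pi_\ell$ is not regular. We claim that, uniformly for $\fl,\fl'$ above distinct primes $\ell,\ell'\in(y_0,y]$,
\begin{equation}\label{cols}
\begin{split}
\Av_x\,M(x,\fl)&=b_\fl+O(\beta_\fl)+o(1),\\
\Av_x\,M(x,\fl)\overline{M(x,\fl')}&=b_\fl b_{\fl'}+O(\beta_\fl+\beta_{\fl'})+o(1).
\end{split}
\end{equation}
We prove the second formula. The first is proved in the same way, omitting $\ell'$.

Let $Q_0$ be the abelian quotient of $\Gal_K$ cut out by $\pi_0$, by $\eta_\ell$ and $\eta_{\ell'}$, and by the ray class field modulo $\fm\ell\ell'$. Let $Q$ be the image of $\Gal_K$ in $\overline\Pi_\ell\times\overline\Pi_{\ell'}\times Q_0$. Its order is $y^{O(1)}$, and the corresponding extension is ramified only above $\fm\ell\ell'$. Take $B$ large enough. By Theorem \ref{cheb}, \eqref{disc} and Lemma \ref{coset}(b), the mean over our places $v$ of any bounded class function on $Q$ is its integral over $\Omega$, up to a uniform error $o(1)$.

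For a given $v\nmid\ell\ell'$, let $u$ be the mean over $\pi$ of the number of square roots of $\pi$ modulo $\ell\ell'$. It depends only on the ray class of $v$ modulo $\fm\ell\ell'$, so we regard it as a function on $\Omega$. It has two properties:
\begin{equation}\label{u}
\int_\Omega u=1,\qquad u(g)\neq0\ \Longrightarrow\ \eta_\ell(g)=\eta_\ell(\fa)\ \text{ and }\ \eta_{\ell'}(g)=\eta_{\ell'}(\fa).
\end{equation}
For the first, $\Omega$ is stable under the inertia groups above $\ell\ell'$. So it maps uniformly onto the ray classes modulo $\fm\ell\ell'$ above the class of $\fa$, and a random element of $(O_K/\ell\ell')^\times$ has one square root on average. For the second, $u\neq0$ at $v$ means that some generator $\pi$ of $v\fa^{-1}$ is a square at every place, finite or infinite, where $\eta_\ell$ or $\eta_{\ell'}$ can ramify. Artin reciprocity gives the conclusion.

Next we show that $Q$ contains $\overline\Pi{}_\ell^+\times\overline\Pi{}_{\ell'}^+\times1$. Let $J\subset\overline\Pi_\ell$ be the kernel of $Q\to\overline\Pi_{\ell'}\times Q_0$. Since $\Pi_{\ell'}/\Pi_{\ell'}^+$ is solvable, the nonabelian composition factors of $\overline\Pi_\ell/J$ are of Lie type in characteristic $\ell'$. The normal subgroup $\overline\Pi{}_\ell^+$ of $\overline\Pi_\ell$ is perfect, and its simple quotients are of Lie type in characteristic $\ell$. No simple group is of Lie type in two different characteristics $\geq5$ \cite[Thm.~5]{Se13}. Hence $\overline\Pi{}_\ell^+\subset J$. The same argument applies to $\ell'$.

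We may therefore compute $\int_\Omega u\,t_\fl\,\overline{t_{\fl'}}$ by first averaging over the cosets of this subgroup. On each coset, $u$, $\eta_\ell$ and $\eta_{\ell'}$ are constant, and the mean of $t_\fl\,\overline{t_{\fl'}}$ is the product of the two means. The cosets on which one of the two factors has no regular element have total measure at most $\beta_\fl+\beta_{\fl'}$. On the others we apply Proposition \ref{local}. Together with \eqref{u}, this proves \eqref{cols}.

Finally, $\Av_\fl\,\beta_\fl=o(1)$. Indeed, $\beta_\fl$ is, up to $o(1)$, the proportion of our places $v$ whose Frobenius is not regular at $\fl$. For each $v$, this happens only on a set of $\fl$ of weight $o(1)$, by \eqref{few}.

\emph{Step 4: two moments.} Put $\alpha(y)=\Av_\fl\,b_\fl^2$, the weight of $\mathcal M$. Average \eqref{rows} and its squared absolute value over $x$ and $x'$, and apply \eqref{cols}. Since the pairs $(\fl,\fl')$ with $\ell=\ell'$ have weight $o(1)$, we obtain
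\begin{align*}
\Av_{x,x'}\,N(x,x')&=\Av_\fl\,\big|\Av_xM(x,\fl)\big|^2+o(1)=\alpha(y)+o(1),\\
\Av_{x,x'}\,N(x,x')^2&=\Av_{\fl,\fl'}\,\big|\Av_xM(x,\fl)\overline{M(x,\fl')}\big|^2+o(1)=\alpha(y)^2+o(1).
\end{align*}
An integer is at most its square. So $\alpha(y)\leq\alpha(y)^2+o(1)$, and every limit point of $\alpha(y)$ is $0$ or $1$. On the other hand,
$$\alpha(y)=\frac1{\log\log y}\sum_{\fl\in\mathcal M,\ \ell\leq y}\frac1\ell+o(1).$$
Thus $\alpha(y+1)-\alpha(y)\to0$, and the limit points form an interval. One of them is positive, by the choice of $\mathcal M$. Hence $\alpha(y)\to1$.
\end{proof}

\begin{remark}\label{why}
This method needs some congruence condition on $\ell$. Let $\SL_2\times\Z/5$ act on the tensor product of the standard and regular representations, and let $\SL_2\wr\Z/5$ act on the sum of five standard representations. On a generating component, the characteristic polynomials are respectively
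$$t^{10}-D(a)t^5+1\qquad\text{and}\qquad t^{10}-at^5+1,$$
where $a$ is the trace of an element of $\SL_2$ and $D(u+u^{-1})=u^5+u^{-5}$. For $\ell\equiv\pm2\pmod5$, the Dickson polynomial $D$ permutes $\F_\ell$. The two distributions of characteristic polynomials modulo $\ell$ then agree up to $O(1/\ell)$. The associated forms $\mu$ are nevertheless different: on the function $g\mapsto\tr(g^{10})$ they take the values $0$ and $-5$.
\end{remark}

\subsection{Proofs of the results in \S1}
We return to the original field $K$ and fix an embedding $E\subset\Qb$. Write $V_\iota$ for the block of $U_\ell\otimes\Qb_\ell$ on which $E$ acts through $\iota$. Every $V_\lambda\otimes_{E_\lambda}\Qb_\ell$ is of this form.

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Theorem \ref{zeroone} to each $\sigma\in\pi_0$, and let $\cL$ be the intersection of the resulting sets of primes. Since $r(V_\iota)^{\fin}=r(V_\iota)^{\bG_\ell^\circ}$, the number
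$$\iota^{-1}\tr\big(\sigma\mid r(V_\iota)^{\fin}\big)$$
is the same for all $\iota$ above $\cL$. Replacing $\iota$ by $\iota\circ g$ with $g\in\Gal_E$ does not change $V_\iota$, so this number lies in $E$. Its mean over $\sigma$ is the dimension of the invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\cX$ be the set of $\Qb$-valued algebraic Hecke characters $\chi$ of $K$ such that $P_v(\chi(v))=0$ for all but finitely many $v$. It is stable under $\Gal_E$. Write $\chi_\iota$ for the $\ell$-adic character attached to $\chi$ and $\iota$. A character occurring in a semisimple $E$-rational representation is locally algebraic \cite[Thm.~1.1]{BH24}. So every one-dimensional constituent of $V_\iota$ is $\chi_\iota$ for some $\chi\in\cX$.

Let $\chi\in\cX$ and let $\iota$ be arbitrary. Consider the Zariski closure of the image of $\Gal_K$ in $\bG_\ell\times\mathbb G_m$, where the second coordinate is $\chi_\iota$. By Chebotarev's theorem, the second coordinate of each of its points is an eigenvalue of the first on $V_\iota$. The projection to $\bG_\ell$ is therefore an isomorphism, and $\chi_\iota$ is an algebraic character of $\bG_\ell$. This has three consequences.
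\begin{itemize}
\item The character $\chi$ is unramified outside $\Sigma$, since we may vary $\ell$.
\item The set $\cX$ is finite. Indeed, the restriction of $\chi_\iota$ to a maximal torus is a weight of $V_\iota$, and it determines $\chi_\iota$ up to a character of $\pi_0$.
\item Over a number field containing $E$ and the values of $\chi$, the twists $V_\iota\otimes\chi_\iota^{-1}$ form a semisimple strictly compatible system whose monodromy groups are quotients of the $\bG_\ell$. So its exponent divides $m$.
\end{itemize}
The twisted system has polynomial height, because its Frobenius eigenvalues are quotients of roots of $P_v$. Apply Theorem \ref{thm2} to it for each $\chi\in\cX$. We obtain a set $\cL$ of the required kind such that the multiplicity $n_\chi$ of $\chi_\iota$ in $V_\iota$ is the same for all $\iota$ above $\cL$.

For $g\in\Gal_E$ we have $(g\chi)_\iota=\chi_{\iota g}$ and $V_{\iota g}=V_\iota$, so $n_{g\chi}=n_\chi$. Hence, for $v\notin\Sigma$,
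$$\prod_{\chi\in\cX}(t-\chi(v))^{n_\chi}\in E[t].$$
This is the characteristic polynomial of $\Frob_v$ on $V_\lambda^{\ab}$ whenever $\lambda\mid\ell$, $\ell\in\cL$ and $v\nmid\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
Apply Theorem \ref{thm2} to the systems $\Hom(V'_\lambda,V_\lambda)$ and $\Hom(V_\lambda,V_\lambda)$. They have polynomial height, and their exponents divide $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tate}]
The space of Tate classes is $V_\ell^{\fin}$, so the first assertion is a case of Theorem \ref{thm2}. This space is unchanged by a finite extension of $K$, after which we may assume that $m=1$. So its dimension is constant on a set of primes of density one. The dimension of the span of the algebraic classes is independent of $\ell$, by comparison with singular cohomology. The second assertion follows.
\end{proof}

\appendix
\section{Root systems on a common torus}

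The following lemma replaces the invariance of the roots, condition (iii) of \S1.1, by their conjugacy under a reflection group.

\begin{lem}\label{roots}
Let $\bG,\bG'\subset\GL_n(\C)$ be connected reductive groups with a common maximal torus $\bT$. Suppose that their derived groups are almost simple and isomorphic, and have a common maximal torus $\bT^{\mathrm{ss}}\subset\bT$. Then $\dim(\C^n)^{\bG}=\dim(\C^n)^{\bG'}$.
\end{lem}

\begin{proof}
The two Weyl groups preserve the multiset of weights of $\C^n$. So they generate a finite group $W''$, which preserves the inner product defined by these weights. Both root systems $\Phi$ and $\Phi'$ span the orthogonal complement of the characters trivial on $\bT^{\mathrm{ss}}$. By Weyl's integration formula, the dimension of the invariants depends only on the weights and the roots. It is therefore enough to show that $\Phi$ and $\Phi'$ are conjugate under $W''$.

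An isomorphism of the derived groups gives an automorphism of the lattice $X^*(\bT^{\mathrm{ss}})$ carrying $\Phi$ to $\Phi'$. It is a similarity because the root systems are irreducible, and an isometry because its determinant is $\pm1$. Hence $\Phi''=W''(\Phi\cup\Phi')$ is a reduced irreducible root system with Weyl group $W''$, and with the same rank and root lengths as $\Phi$. We may assume that $\Phi\neq\Phi''$.

If there is one root length, the classification of subsystems \cite{Dy52} shows that $(\Phi,\Phi'')$ is $(A_7,E_7)$, $(A_8,E_8)$ or $(D_8,E_8)$, and that the subsystem is unique up to $W''$. If there are two lengths, counting long and short roots shows that $\Phi''=F_4$ and that $\Phi$ is $B_4$ or $C_4$. Then $\Phi$ consists of all roots of one length, together with four orthogonal pairs of opposite roots of the other length. There are three such sets of pairs, and $W''$ permutes them transitively.
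\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Use the notation of the proof of Theorem \ref{thm1}. For $\chi\in\cX$, the monodromy group of $V_\iota\otimes\chi_\iota^{-1}$ is a quotient of $\bG_\ell$. So it is connected, and its derived group is $\bG_\ell^{\der}$. These representations are Hodge--Tate, and their Frobenius eigenvalues are quotients of those of $V_\ell$. By \cite[Thm.~2.21]{Hu}, the chain $\bT^{\mathrm{ss}}\subset\bT\subset\GL_n(\C)$ attached to such a system is independent of $\iota$ up to conjugacy. Lemma \ref{roots} now shows that the multiplicity of $\chi_\iota$ in $V_\iota$ is the same for all $\ell$ and $\iota$. The last paragraph of the proof of Theorem \ref{thm1} then applies, with $\cL$ the set of all primes.
\end{proof}

\end{document}
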